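\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\nopagebreak\hfill\rule{1ex}{0.8em}\medskip}

\newcommand{\lean}{\textsc{lean-consensus}\xspace}
\newcommand{\patient}{\textsc{patient-consensus}\xspace}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{Consensus in a Noisy Environment with Adaptive Crashes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the noisy scheduling model, where every operation suffers an independent
random delay, shared-memory consensus can be solved in $O(\log n)$ expected
steps per process for every noise distribution, provided failures are random.
Aspnes asked in 2002 whether this remains possible with $\Theta(n)$ adaptive
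crash failures.  We show that it does not, for a full-information adversary
that sees each delay when it is drawn and whose only adaptive power is to crash
processes.  Among noise distributions with finite mean and a bounded
non-increasing density, $O(\log n)$ steps are achievable \emph{if and only if}
the tail decays at least exponentially.  Power-law noise forces polynomially
many steps on every protocol, even a randomized one with unit-cost snapshots,
and for exponential noise the complexity is $\Theta(\log n)$.  The proof is a
valency argument for an adversary that cannot postpone any operation and must
instead select among the accidents that the noise provides.  We also refute the
conjecture that Aspnes's own algorithm stays fast: $f$ crashes can hold it up
for $\Omega(f/\log f)$ rounds.
\end{abstract}

\section{Introduction}

No deterministic protocol solves consensus in an asynchronous system whose
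processes may crash, whether they communicate by messages \cite{FLP85} or by
read/write registers \cite{LA87}.  The impossibility proofs need a scheduler
that places individual operations with great precision, and it is natural to
suspect that real schedulers are too erratic to do this.  Stochastic
scheduling models \cite{BT85,GM99,Aspnes02,ACS16} try to turn that suspicion
into theorems.  There is much to gain, since against an adversary that controls
the schedule adaptively even randomized protocols need a quadratic number of
operations in total \cite{AC08}.

In the \emph{noisy scheduling} model of Aspnes \cite{Aspnes02}, the adversary
fixes a schedule in advance, and then an independent random delay is added to
each operation.  Aspnes showed that a deterministic algorithm called \lean
finishes in $O(\log n)$ expected steps per process.  The result holds for every
non-constant noise distribution, however heavy its tail, and it allows
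processes to halt at random.  For $f$ failures chosen adaptively he gave a
bound of $O(f\log n)$ and conjectured that the true bound for his algorithm is
$O(\log n)$.  More generally, he asked whether noisy scheduling permits
$O(\log n)$ steps in the presence of $\Theta(n)$ such failures.  This question
tests the premise of the model.  If noise takes away the adversary's control of
timing, then the adversary should not be able to recover that control by
choosing who fails.

We show that it can.  Our adversary, defined in Section~\ref{sec-model}, sees
all random values drawn so far, including the delays of operations that have
been issued but have not yet occurred.  It may crash processes.  It cannot
postpone or reorder their operations, and a write either reaches the memory at
its appointed time or never does.

Section~\ref{sec-lean} disposes of the conjecture.  With noise that takes only
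two values, $f$ crashes keep \lean running for $\Omega(f/\log f)$ rounds.  This
says little about the general question, because a different algorithm handles
such noise in constant time.  That algorithm, given in
Section~\ref{sec-patient}, is a straightforward adaptation of the delay-based
protocols of Fischer (see \cite{Lamport87}) and of Alur, Attiya, and Taubenfeld
\cite{AAT97}.  It waits long enough for the slowest of $n$ writes to arrive.
Its cost is therefore logarithmic for exponential noise and polynomial for
power-law noise.

Our main result, proved in Section~\ref{sec-lower}, is that no protocol can
avoid a wait of this kind.  If the noise has finite mean and a bounded
non-increasing density $\varphi$, then every protocol needs $\Omega(T)$
expected steps per process whenever
\[
T^3\ln T\le c\,n\,\varphi(T),
\]
for a constant $c>0$.  The protocol may be randomized, may know $n$ and
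$\varphi$, and may read the whole memory in one step.  A version with $T^7$ in
place of $T^3$ holds when the adversary inserts no delays of its own, so that
the schedule is purely random.  We know of no earlier lower bound for arbitrary
protocols in this model.

Section~\ref{sec-when} combines the two bounds.  Within this class of
distributions, consensus takes $O(\log n)$ steps exactly when the noise has an
exponential moment, and $n^{o(1)}$ steps exactly when all of its moments are
finite.  The bounds match up to constant factors for exponential and stretched
exponential noise.  For a power law with exponent $\alpha>1$, the complexity
lies between $\Omega((n/\log n)^{1/(\alpha+4)})$ and $O(n^{1/\alpha})$.

The proof descends from the probabilistic valency arguments of Aspnes
\cite{Aspnes98}, Bar-Joseph and Ben-Or \cite{BB98}, and Attiya and Censor
\cite{AC08}.  It uses layered executions as in \cite{MR02,AC08}, and from
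\cite{BB98} it takes the use of concentration of measure to hide random choices
by crashing the processes that made them.  Those arguments find a process on
which the outcome depends and then delay it, or let it reach only some of its
recipients.  Our adversary can do neither.  Nor can it force a rare event by
rewriting random choices, as the Byzantine adversary does in the recent lower
bound of Efron \cite{Efron26}.  If the outcome depends on one process, that
process will very likely be on time, and the adversary will lose.

We therefore define the valency of a configuration as the outcome that remains
\emph{after} the few processes on which it depends have been crashed.  This
notion is insensitive to small changes in the configuration, so some initial
configuration has no valency at all.  In such a configuration the outcome
depends on so many processes that one of them is almost sure to be late by just
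the amount the adversary needs.  Section~\ref{sec-conclusions} discusses what
remains open, in particular the case of an adversary that cannot see pending
delays.

\section{The Consensus Problem}

Each of $n$ processes has an input bit and must decide on an output bit.  A
process is \emph{non-faulty} if it never crashes.  We require the following
with probability $1$.
\begin{itemize}
\item \emph{Agreement.}  No two non-faulty processes decide differently.
\item \emph{Termination.}  Every non-faulty process decides.
\item \emph{Validity.}  If all inputs are $b$, no non-faulty process decides
$1-b$.
\end{itemize}
Our algorithm meets these conditions for any number of crashes.  The lower
bound assumes them only against adversaries that crash at most $n/3$ processes.

The \emph{work} of a process is the number of operations it performs before
deciding or crashing.  Our upper bound is on the expected maximum work of any
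process.  Our lower bound is on the expected total work of the non-faulty
processes, divided by $n$.  We refer to both as work per process.

\section{Model}
\label{sec-model}

Processes communicate through atomic multi-writer registers.  There is no limit
on the number or size of the registers.

\subsection{Noisy Scheduling}

As in \cite{Aspnes02}, the adversary chooses in advance a starting time
$\Delta_{i0}$ for each process $i$ and a number $\Delta_{ij}\in[0,M]$ for each
of its operations, where $M\ge0$ is a constant.  The $j$-th operation of
process $i$ occurs at time
\[
S_{ij}=\Delta_{i0}+\sum_{h=1}^{j}(\Delta_{ih}+X_{ih}).
\]
The \emph{noise} values $X_{ij}$ are independent copies of a non-negative,
non-constant random variable $X$, whose distribution does not depend on $n$.
Operations take effect in order of time, and ties must have probability zero.
The original model allows reads and writes to have different noise
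distributions; we use one distribution for both.  Constants in asymptotic
notation may depend on it and on $M$.

\subsection{Adaptive Crashes}

The $j$-th operation of process $i$ is \emph{issued} at time $S_{i,j-1}$.  At
that moment the process flips any coins it needs, chooses the operation, and
the noise $X_{ij}$ is drawn.  The adversary sees the inputs and everything that
has been drawn so far.  It knows nothing about the coins or the noise of
operations that have not been issued.

At any time the adversary may crash a process, whose outstanding operation then
never occurs.  This is its only adaptive power.  In the notation of
\cite{Aspnes02}, it chooses the halting variables $H_{ij}$, which there are
random.

\section{\lean with Adaptive Crashes}
\label{sec-lean}

The \lean algorithm uses arrays of bits $a_0$ and $a_1$, which are initially
zero except that $a_0[0]=a_1[0]=1$.  Each process holds a preference $v$,
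initially its input.  In round $r=1,2,\ldots$ it reads $a_0[r]$ and $a_1[r]$,
and if it sees a $1$ in exactly one of them it adopts that array's index as its
preference.  It then sets $a_v[r]$ and reads $a_{1-v}[r-1]$, deciding $v$ if it
finds a zero.

Only the processes at the front of this race can end it.  The adversary can
supply a steady stream of processes from behind, and let through to the front
just those that arrive in step with one another.

\begin{theorem}
\label{thm-lean}
Let $X$ be $2$ or $3$ with equal probability.  For every sufficiently large
$f<n$, there is an adversary that crashes at most $f$ processes and makes \lean
run for $\Omega(f/\log f)$ expected rounds at some non-faulty process.  This
adversary looks only at operations that have already occurred.
\end{theorem}
\begin{proof}
Let $m=\lceil\ln 4R\rceil$, with $R=\Omega(f/\log f)$ chosen so that
$2m(20R+1)\le f$.  For each integer $u\in[0,20R]$ and each bit $b$, start $m$
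processes with input $b$ at time $u$.  Start all remaining processes at time
$20R+8$.  Add a distinct offset in $(0,1)$ to each starting time, and let
$\Delta_{ij}=0$ for $j\ge1$.

The \emph{lag} of a process in round $r$ is the integer part of the scheduled
time of its first operation in that round, minus $20r$.  A round has four
operations, so the lag falls by at least $8$ from each round to the next.  Call
a process \emph{punctual} in round $r$ if its lag is $0$.  In each round
$r\le R$, the adversary crashes a process just after its first read if its lag
is less than $8$ and it is not punctual.  A process that is punctual in round
$r$ has survived all earlier rounds.  The processes starting at $20R+8$ are
never crashed, so there are at most $f$ crashes.

Suppose that each round $r\le R$ has a punctual process with each input.  We
show by induction on $r$ that nobody changes preference or decides in these
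rounds.  The punctual processes make their first two reads before time $20r+4$
and write between $20r+4$ and $20r+7$.  Every other process that gets past its
first read begins the round after $20r+8$.  So the punctual processes see two
zeros and set both bits, and the others see two ones.  Each final read of round
$r$ occurs after time $20r$, when both bits of round $r-1$ are already set.

It remains to find the punctual processes.  The first $4r-3$ noise values of a
process have a sum in $[8r-6,12r-9]$, and for each such sum exactly one
$u\in[0,20R]$ makes the process punctual in round $r$.  Among the processes
with input $b$, the probabilities of being punctual thus add up to at least
$m$.  By independence, none is punctual with probability at most $e^{-m}$.  The
attack fails with probability at most $2Re^{-m}\le1/2$.
\end{proof}

\section{The \patient Algorithm}
\label{sec-patient}

The next algorithm tries to agree on the last value written to a register,
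waiting twice as long in each round.  It protects each attempt with a standard
adopt-commit object \cite{Gafni98,Aspnes12}.  It is deterministic and uses no
knowledge of $n$, $M$, or the noise.

Round $r$ uses registers $y[r]$ and $z[r]$, initially empty, and bits $a_0[r]$
and $a_1[r]$, initially zero.  A process sets its preference $v$ to its input
and performs the following for $r=1,2,\ldots$.
\begin{enumerate}
\item Read $y[r]$.  If it is empty, write $v$ to it.
\item Perform $2^r$ reads and discard the results.
\item Read $y[r]$ and set $v$ to its value.
\item Write $1$ to $a_v[r]$.
\item Read $z[r]$.  If it is empty, write $v$ to it.  Otherwise set $v$ to its
value.
\item Read $a_{1-v}[r]$.  If it is zero, decide $v$ and stop.
\end{enumerate}

\subsection{Agreement and Validity}

These two properties do not depend on timing.

\begin{lemma}
\label{lem-safe}
If all processes that reach step 4 of round $r$ prefer $b$, then all that
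complete the round decide $b$.  Moreover, agreement and validity hold in every
execution.
\end{lemma}
\begin{proof}
Under the hypothesis, $a_{1-b}[r]$ is never set and only $b$ is written to
$z[r]$, which proves the first statement.  The hypothesis holds if all
processes begin round $r$ preferring $b$, since then only $b$ is written to
$y[r]$.  Taking $r=1$ gives validity.

Let $r$ be the lowest round in which some process decides, and let it decide
$b$.  When it reads zero from $a_{1-b}[r]$, the register $z[r]$ is already
non-empty.  A process that reaches step 4 preferring $1-b$ sets $a_{1-b}[r]$
after this read, and so does not write to $z[r]$.  Hence only $b$ is written to
$z[r]$, and every process leaves step 5 preferring $b$.  All decisions in
rounds $r$ and $r+1$ are then $b$, and nobody goes further.
\end{proof}

\subsection{Termination}

Let $q(n)$ be the least $t$ with $\Pr[X>t]\le1/(8n)$.  This is roughly the
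largest of $n$ noise values.

\begin{theorem}
\label{thm-upper}
With any number of adaptive crashes, \patient has expected maximum work
$O(\log n+q(n))$.  If $X$ is bounded away from zero, the bound is $O(1+q(n))$.
\end{theorem}
\begin{proof}
Label each possible operation by its process, its round, and its role in the
round.  Each label is used at most once, and the noise of an operation is drawn
after the operation is chosen.  We may therefore assign independent noise
values to the labels beforehand, hidden until they are used.  Call round $r$
\emph{calm} if, for every process, the noise assigned to its write in step 1 is
at most $q(n)$ and the noise assigned to its reads in step 2 sums to more than
$M+q(n)$.  These events are independent for different rounds.

In a calm round, let $t$ be the time of the first write to $y[r]$.  Every write
to $y[r]$ is issued on finding it empty, hence before $t$, and so occurs by
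$t+M+q(n)$.  No process finishes step 1 before $t$, so all reads in step 3
occur after $t+M+q(n)$ and return the same value.  By Lemma~\ref{lem-safe},
nobody goes beyond this round.

Choose $\xi,\theta>0$ with $\Pr[X\ge\xi]\ge\theta$.  By a Chernoff bound, $2^r$
noise values sum to at least $\xi\theta2^{r-1}$, except with probability
$\exp(-\theta2^r/8)$.  So there is an $r_0$ with $2^{r_0}=O(\log n+q(n))$ such
that each round $r\ge r_0$ is calm with probability at least $3/4$.  If $X$ is
bounded away from zero, no Chernoff bound is needed and we can take
$2^{r_0}=O(1+q(n))$.  The first $r$ rounds cost $O(2^r)$ operations, so the
expected maximum work is $O(\sum_{j\ge0}2^{r_0+j}4^{-j})=O(2^{r_0})$.
\end{proof}

\section{The Lower Bound}
\label{sec-lower}

We now show that every protocol must wait.  The adversary's basic move is easy
to describe.  When many processes are each about to make a decisive write, it
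crashes those whose writes will come at useless moments, and keeps one whose
write will land in the middle of the reads of the other processes.  The
difficulty is to show that, whatever the protocol, such a supply of writers can
be renewed again and again.

Fix a consensus protocol.  It may be randomized, and a read may return the
contents of the entire memory.  We assume that a process decides on receiving
the response to an operation, without further coin flips; this costs at most
one extra read.  We also let a process that has decided go on making reads,
which are not counted as work.

\subsection{Checkpoints and configurations}

Start all processes at time $0$ and give all $\Delta_{ij}$ with $j\ge1$ the
same value.  The \emph{delays} $\Delta_{ij}+X_{ij}$ are then independent and
identically distributed.  Assume that on $[1,\infty)$ their distribution has a
non-increasing density $g$ with $g(1)\le H$.  An operation with delay less than
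$1$ is \emph{hasty}, and throughout the attack the adversary immediately
crashes any process that issues one.  In the main case $\Delta_{ij}=1$, there
are no hasty operations.

The attack will last until an integer time $T\ge3$ that satisfies
\begin{equation}
\label{eq-hyp}
T^3\ln T\le c_H\,n\,g(T+1),
\end{equation}
where $c_H>0$ is a small constant depending only on $H$.  Put
\[
k=\frac{n}{12T},\qquad \ell=\frac k4,\qquad s=\frac k{12},\qquad
\delta=\frac1{T^2},\qquad L=\ln\frac4\delta,
\]
\[
\eta=\frac1{192(H+1)T},\qquad \rho=\frac{\eta\,g(T+1)}2 .
\]
Here $k$ is the number of crashes allowed per unit of time, $\eta$ is the
precision with which a write must be placed, and $\rho$ is a lower bound on the
chance that the noise places it there.  Since $g(T+1)\le1/T$, condition
(\ref{eq-hyp}) implies $n\ge T^4\ln T/c_H$.  If $c_H$ is small enough, we
therefore have
\begin{equation}
\label{eq-par}
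k\ge4,\qquad 4\sqrt{nL/\rho}\le s,\qquad (T/\eta+1)\,e^{-\ell/6}\le1/T .
\end{equation}

The times $r=0,1,\ldots,T$ are \emph{checkpoints}.  A \emph{configuration} at
checkpoint $r$ consists of the memory after all operations that occur before
$r$, together with an \emph{entry} for each process.  There are three kinds of
entry.
\begin{itemize}
\item A \emph{fresh} process performed an operation at some time
$u\in[r-1,r)$.  Its entry gives $u$ and its state just after that operation,
but says nothing about its next one.
\item A \emph{pending} process has an operation that was issued earlier and has
not yet occurred.  Its entry gives its state, the operation, and the time at
which the operation will occur.
\item A \emph{crashed} process has an entry that says only that it has crashed.
\end{itemize}
At checkpoint $0$, every process is fresh and in its initial state, with $u=0$.

Let $x_i$ consist of the coin flips and the delay for the next operation of a
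fresh process $i$.  For other processes, let $x_i$ be an unused sample of the
same kind.  The vector $x=(x_1,\ldots,x_n)$ has a product distribution $\mu$
and is independent of the configuration.

Given a configuration $C$ at checkpoint $r<T$ and a set $K$ of processes, we
obtain a configuration $C[x,K]$ at checkpoint $r+1$ as follows.  Crash the
\emph{fresh} processes that belong to $K$ or have a hasty delay.  Let the other
fresh processes issue operations according to $x$.  Then perform all operations
with times in $[r,r+1)$, breaking ties by process index.  Pending members of
$K$ are not affected.  The adversary can bring about $C[x,K]$ for a set $K$ of
its choice, since by time $r$ it has seen the coordinates of $x$ that matter,
and none of these operations has yet occurred.

We will repeatedly use the fact that $C[x,K]$ \emph{does not depend on $x_i$
for $i\in K$}.  It does not depend on the entry of $i\in K$ either, as long as
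that entry is fresh or crashed.

Call a configuration at a checkpoint $r\ge1$ \emph{crowded} if more than $\ell$
of its fresh processes have their times $u$ in some closed interval of length
$\eta$.  Such configurations are rare.

\begin{lemma}
\label{lem-crowd}
However the sets $K$ are chosen, the probability of ever reaching a crowded
configuration is at most $1/T$.
\end{lemma}
\begin{proof}
Consider the times $0=S_{i0}<S_{i1}<\cdots$ scheduled for process $i$ before
its first hasty operation, ignoring other crashes.  These sequences are
independent for different $i$, and consecutive times are at least $1$ apart.
Extend $g$ by zero below $1$.  For every $t$,
\[
\sum_{j\ge0}g(t-S_{ij})\le\sum_{m\ge1}g(m)\le H+1 .
\]
Taking expectations and integrating over $t$, the probability that $i$ has an
operation in a given interval of length $2\eta$ is at most $2\eta(H+1)$.  The
expected number of such processes is at most $2\eta(H+1)n=\ell/2$, so by a
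Chernoff bound there are more than $\ell$ with probability at most
$e^{-\ell/6}$.  Every interval of length $\eta$ in $[0,T]$ lies within one of
at most $T/\eta+1$ fixed intervals of length $2\eta$.  Now apply
(\ref{eq-par}).
\end{proof}

\subsection{Coloring the configurations}

We give each configuration one of the colors $0$, $1$, and \emph{gray}, working
backward from checkpoint $T$.  The colors $0$ and $1$ are called
\emph{opposite}.  Every crowded configuration is gray.  The rest are colored as
follows.

At checkpoint $T$, a configuration has color $b$ if more than $2n/3$ processes
are uncrashed and have decided $b$.  If this holds for neither $b$, it is gray.

Let $C$ be at a checkpoint $r<T$.  Say that $x$ is \emph{$b$-settled} for $C$
if there is a set $P$ with $|P|\le s$ such that
\[
C[x,K]\text{ has color }b\qquad\text{for all }K\supseteq P\text{ with }|K|\le k .
\]
Thus, once $P$ has been crashed, no further affordable crashes change the
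color.  Give $C$ color $b$ if the $b$-settled vectors have probability at least
$\delta/4$, choosing $0$ if both values qualify.  If neither does, $C$ is
gray.\footnote{We make the usual assumption that states and coins lie in
standard Borel spaces and that the protocol is measurable.  The coloring is
then Borel, by induction and Fubini's theorem.  Hamming neighborhoods of Borel
sets are analytic, and hence measurable.}

The advantage of this definition is that extra crashes are harmless.  We can
therefore advance several configurations with the same random choices, and keep
all of their colors.

We need one consequence of McDiarmid's inequality \cite{McDiarmid89}.  If $Z$
is the Hamming distance from a random $x$ to a fixed set, then
$\Pr[Z-\E Z\ge t]$ and $\Pr[Z-\E Z\le-t]$ are each at most $e^{-2t^2/n}$.  When
the set has probability at least $e^{-L}$, the second bound gives
$\E Z\le\sqrt{nL/2}$, and the first then gives
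$\Pr[Z>\sqrt{2nL}]\le e^{-L}\le1/4$.

\begin{lemma}
\label{lem-common}
Let $C^1,\ldots,C^m$, with $m\le3$, be non-gray configurations at the same
checkpoint $r<T$.  Let $J$ be a set of at most $\ell+1$ processes.  Then there
exist $x$ and $K\supseteq J$ such that $C^a[x,K]$ has the same color as $C^a$
for every $a$.
\end{lemma}
\begin{proof}
Let $b_a$ be the color of $C^a$.  The vectors that are $b_a$-settled for $C^a$
have probability at least $\delta/4=e^{-L}$.  Since $m\le3$, some $x$ is within
Hamming distance $\sqrt{2nL}\le s$ of all $m$ of these sets.  For each $a$,
choose a $b_a$-settled $x^a$ within that distance of $x$, and let $P^a$ be a
set witnessing that it is settled.  Let $K$ be the union of $J$, the sets
$P^a$, and the sets $\{i:x_i\ne x^a_i\}$.  Then $|K|\le\ell+1+6s\le k$, and
$C^a[x,K]=C^a[x^a,K]$ has color $b_a$.
\end{proof}

It follows that changing a few processes cannot reverse the color.

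\begin{lemma}
\label{lem-similar}
Consider two configurations at the same checkpoint whose entries differ for at
most $\ell+1$ processes.  They do not have opposite colors if either
\begin{enumerate}
\item[(a)] the checkpoint is $T$; or
\item[(b)] they have the same memory, and each process whose entries differ is
fresh or crashed in each of them.
\end{enumerate}
\end{lemma}
\begin{proof}
At checkpoint $T$, configurations of opposite colors differ in more than
$n/3\ge\ell+1$ entries.  At an earlier checkpoint, suppose that the colors are
opposite, and apply Lemma~\ref{lem-common} with $J$ the set of processes whose
entries differ.  Under (b) the two successors are identical, yet they have
opposite colors.
\end{proof}

This gives the adversary a place to start.

\begin{lemma}
\label{lem-initial}
Some initial configuration is gray.
\end{lemma}
\begin{proof}
Suppose that the initial configuration with all inputs $1-b$ has color $b$.
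Consider the adversary that, at each checkpoint, crashes a set witnessing that
$x$ is $b$-settled.  It gives up if there is no such set, or if it would
otherwise exceed $n/3$ crashes.  A configuration of color $b$ at checkpoint $T$
has fewer than $n/3$ crashed processes, so this adversary reaches one with
probability at least $(\delta/4)^T$.  With positive probability, none of the
fresh processes in that configuration has issued a hasty operation.  If the
adversary then stops, more than $2n/3$ non-faulty processes have decided $b$,
contrary to validity.

So if no initial configuration is gray, the all-$0$ input has color $0$ and the
all-$1$ input has color $1$.  Some two inputs that differ in one bit then have
opposite colors, contradicting Lemma~\ref{lem-similar}(b).
\end{proof}

\subsection{Moving a write}

Suppose that the color depends on whether a certain operation occurs.  As the
operation is moved later and later, it eventually becomes as good as crashed.
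We show that along the way the color must be gray for an interval of time.
This is the only part of the proof that uses the properties of registers.

Fix a configuration $C$ at a checkpoint $r<T$, a vector $x$, a set $K$, and a
fresh process $i\notin K$ whose last operation was at time $u$.  Let $w$ be the
operation that $i$ issues with the coin flips in $x_i$.  For $\tau\ge u+1$, let
$C_\tau$ be the configuration obtained in place of $C[x,K]$ when the delay in
$x_i$ is changed so that $w$ occurs at time $\tau$.  Let
$C_\dagger=C[x,K\cup\{i\}]$.

\begin{lemma}
\label{lem-slide}
Suppose that $C_\tau$ has color $b$ and $C_\dagger$ has color $1-b$.  Then
$\tau<T$, and there is no $\tau'\in[\tau,\tau+\eta]$ for which $C_{\tau'}$ has
color $1-b$.
\end{lemma}
\begin{proof}
Suppose otherwise.  Let $E$, $E'$, and $E_\dagger$ be the executions leading
from $C$ to $C_\tau$, $C_{\tau'}$, and $C_\dagger$.  If $\tau\ge T$, omit $E'$
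and put $\tau'=\tau$.  Let $r^*=\min(T,\lfloor\tau'\rfloor+1)$, which is at
least $r+1$.

At any checkpoint, let $J$ be the set of processes that are fresh in $E$ and
whose last operation occurred in $[\tau,\tau']$.  Extend the executions from
checkpoint $r+1$ to checkpoint $r^*$ by repeated use of Lemma~\ref{lem-common}
with this $J$.  Each execution keeps its color.  In particular $E$ is never
crowded, so $|J|\le\ell$ throughout, as that lemma requires.

We claim that, apart from $w$, the executions perform the same operations at
the same times before $r^*$.  This is clear before $r+1$.  Assume it before a
checkpoint $r'$ with $r+1\le r'\le r^*$ and $r'\le\tau'$.  Operations before
$\tau$ have the same results in all the executions.  An operation in
$[\tau,r')$ lies in the most recent unit of time, because $\eta<1$, so the
process that performs it in $E$ belongs to $J$.  Thus at $r'$ the entries agree
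outside $J\cup\{i\}$.  If $r'<r^*$, each member of $J$ is now crashed in every
execution in which it is fresh.  Process $i$ is either still waiting to perform
$w$ or is crashed.  All other fresh processes have the same states and receive
the same coins and delays, so they issue the same operations.  Every checkpoint
below $r^*$ is at most $\tau'$, so the claim follows by induction.

If $r^*=T\le\tau'$, we have also shown that the final configurations of $E$ and
$E_\dagger$ differ only in the entries of $J\cup\{i\}$.  This contradicts
Lemma~\ref{lem-similar}(a).

Otherwise $\tau'<r^*$, and $w$ has occurred in both $E$ and $E'$.  Suppose that
$w$ is a write, and that another write to the same register occurs between the
position of $w$ in $E$ and its position in $E'$.  That write erases $w$ in $E$,
so $E$ and $E_\dagger$ have the same memory at all times after $\tau'$.  In
every other case, $w$ can be moved from one position to the other without
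changing the resulting memory, so $E$ and $E'$ have the same memory at all
times after $\tau'$.

Either way, we have two executions of opposite colors in which all operations
after $\tau'$ have the same results.  At $r^*$ they have the same memory, and
their entries differ only in $J\cup\{i\}$, whose members are fresh or crashed
in each.  This contradicts Lemma~\ref{lem-similar}(b).
\end{proof}

The adversary cannot move $w$, but the noise has a fair chance of doing so.

\begin{lemma}
\label{lem-luck}
Suppose that $C[x,K]$ and $C[x,K\cup\{i\}]$ have opposite colors.  Let $x'$ be
obtained from $x$ by drawing the delay in $x_i$ afresh.  Then $C[x',K]$ is gray
with probability at least $\rho$.
\end{lemma}
\begin{proof}
The two configurations differ, so $i$ is fresh, $i\notin K$, and the delay in
$x_i$ is not hasty.  Let $b$ be the color of $C[x,K]$, and let $\hat\tau$ be
the supremum of the times $\tau$ for which $C_\tau$ has color $b$.  By
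Lemma~\ref{lem-slide}, $u+1\le\hat\tau\le T$.  Choose
$\tau\in(\hat\tau-\eta/2,\hat\tau]$ for which $C_\tau$ has color $b$.

For $\tau'\in(\hat\tau,\hat\tau+\eta/2]$, the color of $C_{\tau'}$ is not $b$
by the choice of $\hat\tau$, and is not $1-b$ by Lemma~\ref{lem-slide}.  So it
is gray.  The corresponding delays form an interval of length $\eta/2$ inside
$[1,T+1]$, which has probability at least $\eta\,g(T+1)/2=\rho$.
\end{proof}

\subsection{Staying gray}

Lemma~\ref{lem-luck} provides only a small chance of success, and the adversary
must succeed $T$ times in a row.  We would like to argue that many processes
can reverse the color, so that one of them will be lucky.  But which processes
can do so depends on $x$, and their chances are not independent.

Instead we consider the vectors on which the adversary fails.  After crashing a
small set, chosen greedily as in the coalition arguments of \cite{BL85,KKL88},
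we will find that most of them are settled.  In a gray configuration there are
few settled vectors, so there are few failures.

\begin{lemma}
\label{lem-gray}
Let $C$ be a gray, uncrowded configuration at a checkpoint $r<T$.  With
probability at least $1-\delta$ over $x$, there is a set $K$ with $|K|\le k$
for which $C[x,K]$ is gray.
\end{lemma}
\begin{proof}
For a set $P$ of processes, define
\[
A(P)=\{x: C[x,K]\text{ is not gray for any }K\supseteq P\text{ with }|K|\le k\}.
\]
The set $A(P)$ grows with $P$, and membership in it does not depend on the
coordinates in $P$.  Suppose for a contradiction that
$\mu(A(\emptyset))>\delta$.

Let $\gamma=\sqrt{\rho L/n}$, which is at most $1$ by (\ref{eq-par}).  Starting
from the empty set, add one process at a time, for as long as some addition
multiplies $\mu(A(\cdot))$ by more than $1+\gamma$.  This ends with a set $P_0$
such that
\[
|P_0|\le\frac{\ln(1/\delta)}{\ln(1+\gamma)}\le\frac{2L}{\gamma}=2\sqrt{nL/\rho}.
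\]
Writing $A=A(P_0)$, we have $\mu(A)>\delta$ and, for every $i$,
\begin{equation}
\label{eq-greedy}
\mu\bigl(A(P_0\cup\{i\})\setminus A\bigr)\le\gamma\,\mu(A).
\end{equation}

Call $i$ \emph{pivotal} for $x\in A$ if $C[x,K]$ and $C[x,K\cup\{i\}]$ have
different colors for some $K\supseteq P_0$ with $|K\cup\{i\}|\le k$.  Since
$x\in A$, these colors are opposite.  Let $B_i$ be the set of $x\in A$ for
which $i$ is pivotal.

Fix all of $x$ except the delay in $x_i$, and consider the line of vectors
obtained by varying this delay.  Suppose that the line meets $B_i$.  Then it
meets $A(P_0\cup\{i\})$ and hence lies entirely within that set.  By
Lemma~\ref{lem-luck}, a part of the line of probability at least $\rho$ lies
outside $A$.  So on every line, the probability of
$A(P_0\cup\{i\})\setminus A$ is at least $\rho$ times the probability of $B_i$.
Integrating and using (\ref{eq-greedy}) gives
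\[
\mu(B_i)\le\frac{\gamma}{\rho}\,\mu(A).
\]
The average number of pivotal processes over $A$ is therefore at most
$n\gamma/\rho=\sqrt{nL/\rho}$.  By Markov's inequality, at least half of $A$ by
measure consists of vectors with at most $2\sqrt{nL/\rho}$ pivotal processes.

For such an $x$, let $P$ consist of $P_0$ and all processes pivotal for $x$.
By (\ref{eq-par}), $|P|\le s$.  The configuration $C[x,P]$ has a color
$b\in\{0,1\}$.  Any $K\supseteq P$ with $|K|\le k$ is reached from $P$ by
adding non-pivotal processes one at a time, so $C[x,K]$ has color $b$ too.
Thus $x$ is $b$-settled.

The settled vectors have probability more than $\delta/2$, so for some $b$ the
$b$-settled vectors have probability more than $\delta/4$.  Since $C$ is not
crowded, it is not gray.  This is the desired contradiction.
\end{proof}

\subsection{How long consensus takes}

The lemmas fit together into an attack.

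\begin{lemma}
\label{lem-attack}
Under (\ref{eq-hyp}), there are an input and an adversary with the following
properties.  The adversary crashes at most $n/12$ processes, apart from those
that issue hasty operations.  With probability at least $1-2/T$, neither value
has been decided by more than $2n/3$ uncrashed processes at time $T$.
\end{lemma}
\begin{proof}
Start in the gray configuration of Lemma~\ref{lem-initial}.  At each checkpoint
$r<T$, crash a set $K$ of size at most $k$ that makes the next configuration
gray, if there is one.  This uses at most $kT=n/12$ crashes.  By
Lemmas~\ref{lem-crowd} and~\ref{lem-gray}, the configuration at checkpoint $T$
is gray and uncrowded with probability at least $1-1/T-T\delta=1-2/T$.
\end{proof}

It remains to choose the delays and to convert time into work.

\begin{theorem}
\label{thm-lower}
Let the noise $X$ have finite mean and a bounded non-increasing density
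$\varphi$ on $[0,\infty)$.  There are positive constants $c$, $c'$, and $T_0$,
depending only on $\varphi$, for which the following holds.  Let $T\ge T_0$ be
an integer, and suppose that either
\begin{enumerate}
\item[(a)] $M\ge1$ and $T^3\ln T\le c\,n\,\varphi(T)$; or
\item[(b)] $M\ge0$ and $T^7\ln T\le c\,n\,\varphi(T+1)$.
\end{enumerate}
Then for every $n$-process consensus protocol there are an input and an
adversary that crashes at most $n/6$ processes, such that the expected total
work of the non-faulty processes is at least $c'nT$.  Part (a) also holds for
all $M\ge0$ if the noise is $1+X$.
\end{theorem}
\begin{proof}
For (a), take $\Delta_{ij}=1$, or $\Delta_{ij}=0$ if the noise is $1+X$.  There
are no hasty operations, and $g(y)=\varphi(y-1)$.  So Lemma~\ref{lem-attack}
applies with $H=\varphi(0)$.

For (b), take $\Delta_{ij}=0$ and measure time in units of $\sigma=1/(BT)$,
where $B$ is a large integer constant.  In these units, the horizon is $BT^2$
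and $g(y)=\sigma\varphi(\sigma y)\le\varphi(0)$.  Also
$g(BT^2+1)\ge\varphi(T+1)/(BT)$, so (b) implies (\ref{eq-hyp}) for this horizon
when $c$ is small enough.  A process issues $O(T)$ operations in expectation
before the horizon, and each is hasty with probability at most
$\sigma\varphi(0)$.  For large $B$, the expected number of processes that issue
a hasty operation is thus at most $n/1000$.  The adversary abandons the attack
if this number would exceed $n/12$, which has probability at most $12/1000$.

Return to the original units.  In both cases the adversary crashes at most
$n/6$ processes, and none after time $T$.  With probability at least $1/2$ the
attack of Lemma~\ref{lem-attack} succeeds.  By agreement, at most $2n/3$
non-faulty processes have then decided by time $T$, and at least $n/6$ have
not.

Let $d$ be the mean delay and let $j=\lfloor T/(100d)\rfloor$.  By Markov's
inequality, the expected number of processes $i$ with $S_{ij}\ge T$ is at most
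$n/100$.  Any other process that is non-faulty and undecided at time $T$ has
performed at least $j$ operations.  Allowing for the extra read added at the
start of this section, the expected total work is at least
$(j-1)(n/12-n/100)=\Omega(nT)$.
\end{proof}

Any $M>0$ can be brought under part (a) by changing the unit of time.

\section{When Consensus Is Fast}
\label{sec-when}

Theorems~\ref{thm-upper} and~\ref{thm-lower} are both governed by the point at
which the tail of the noise becomes polynomially small in $n$.  Together they
determine which distributions allow fast consensus.

\begin{theorem}
\label{thm-char}
Let $X$ have finite mean and a bounded non-increasing density on $[0,\infty)$,
and let $M\ge0$.  With up to $n/3$ adaptive crashes, consensus can be solved
with expected work per process
\begin{enumerate}
\item[(a)] $O(\log n)$ if and only if $\E[e^{\epsilon X}]<\infty$ for some
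$\epsilon>0$;
\item[(b)] $(\log n)^{O(1)}$ if and only if $\E[\exp(X^\beta)]<\infty$ for some
$\beta>0$;
\item[(c)] $n^{o(1)}$ if and only if $\E[X^m]<\infty$ for every integer
$m\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Markov's inequality, the three conditions imply that $q(n)$ is $O(\log n)$,
$O(\log^{1/\beta}n)$, and $n^{o(1)}$, respectively.  Theorem~\ref{thm-upper}
then gives sufficiency.

Suppose that the condition in (a) fails, and fix $\epsilon>0$.  There are
arbitrarily large integers $T$ with $\varphi(T+1)\ge e^{-\epsilon T}$, since
otherwise monotonicity would give $\E[e^{\epsilon X/2}]<\infty$.  For large
such $T$, Theorem~\ref{thm-lower}(b) applies with
$n=\lceil e^{2\epsilon T}\rceil$.  It gives work per process at least
$c'T\ge c'\ln n/(3\epsilon)$.  Since $c'$ does not depend on $\epsilon$, the
work is not $O(\log n)$.

If the condition in (b) fails, then for every $\beta>0$ there are arbitrarily
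large $T$ with $\varphi(T+1)\ge\exp(-T^\beta)$.  Taking
$n=\lceil\exp(2T^\beta)\rceil$ gives work $\Omega(\log^{1/\beta}n)$ for
infinitely many $n$.

If $\E[X^m]=\infty$, there are arbitrarily large $T$ with
$\varphi(T+1)\ge T^{-m-2}$.  Taking $n=T^{m+10}$ gives work
$\Omega(n^{1/(m+10)})$ for infinitely many $n$.
\end{proof}

For particular distributions, the bounds hold for all large $n$.

\begin{corollary}
\label{cor-examples}
With up to $n/3$ adaptive crashes, the optimal expected work per process is as
follows.
\begin{enumerate}
\item If the noise has density proportional to $\exp(-x^\beta)$ on
$[0,\infty)$, with $0<\beta\le1$, it is $\Theta(\log^{1/\beta}n)$.
\item If the noise is $1$ plus a variable with such a density, for any
$\beta>0$, it is $\Theta(\log^{1/\beta}n)$.
\item If $\Pr[X>x]=(1+x)^{-\alpha}$ with $\alpha>1$, and $M>0$, it is
$\Omega\bigl((n/\log n)^{1/(\alpha+4)}\bigr)$ and $O(n^{1/\alpha})$.
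\end{enumerate}
\end{corollary}
\begin{proof}
In the first two cases $q(n)=O(\log^{1/\beta}n)$, and Theorem~\ref{thm-lower}
applies with $T=\lfloor(\frac12\ln n)^{1/\beta}\rfloor$.  In the third,
$q(n)=O(n^{1/\alpha})$ and $\varphi(T)=\Theta(T^{-\alpha-1})$, so
Theorem~\ref{thm-lower}(a) applies when $T^{\alpha+4}\ln T$ is at most a small
constant times $n$.  The upper bounds are those of Theorem~\ref{thm-upper}.
\end{proof}

The first case includes exponential noise with $M=0$, where each step is taken
by a uniformly random process.  The second gives $\Theta(\sqrt{\log n})$ for a
Gaussian tail.  The third shows that no fixed number of finite moments is
enough for polylogarithmic work.

\section{Conclusions, Extensions, and Future Work}
\label{sec-conclusions}

With random failures, the noise distribution affects only the constant in the
$O(\log n)$ bound of \cite{Aspnes02}.  With adaptive failures, its tail
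determines how fast consensus can be.  A large system produces rare delays all
the time, and an adversary that chooses who survives can arrange for those
delays to fall on the operations that matter.  Several questions remain.

\paragraph*{Hidden delays.}
Theorem~\ref{thm-lean} uses no knowledge of pending delays, but
Theorem~\ref{thm-lower} does.  We have not proved the general lower bound for
an adversary that learns a delay only when the operation is about to occur.
The obstacle is that different processes may be pivotal with respect to
different crash sets, and our adversary picks its set after seeing which
process is lucky.  Without that information, it would seem to need many
processes that are pivotal simultaneously.  This suggests looking for a
one-sided version of the sensitivity theorem \cite{Huang19}.

\paragraph*{Power laws.}
The exponents $1/(\alpha+4)$ and $1/\alpha$ have ratio tending to $1$ as
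$\alpha$ grows, but they do not coincide.  Our adversary budgets for a new
supply of pivotal processes at every checkpoint, even when the write it has
selected will not land for a long time.  Amortizing this cost might narrow the
gap.

\paragraph*{Irregular noise.}
The lower bound needs a late write to be able to land anywhere before the
horizon.  If the support of the noise has long gaps, a protocol that knows the
distribution might time its reads to fall in one of them.  Distributions with
infinite mean are also outside Theorem~\ref{thm-char}, because time and work
are then no longer proportional.

\paragraph*{Other problems.}
Lemmas~\ref{lem-common} and~\ref{lem-gray} use very little about consensus.  It
would be interesting to know whether the same coloring can transfer other
asynchronous impossibility results, such as the one for set agreement, into
time lower bounds under noisy scheduling.

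\end{document}
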